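\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}_d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[An exact concave maximization principle for the Euler equations]
{An exact concave maximization principle for the initial value problem of the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
Brenier proposed to solve the initial value problem for the incompressible Euler equations by concave maximization. His problem returns smooth solutions for short times, and in general only a sub-solution. We show that both restrictions disappear if one imposes the energy inequality and adds to the kinetic energy an arbitrarily small convex term, which is explicit and independent of the initial condition. For every $L^2$ initial condition on the periodic box, in every dimension $d\ge2$, the resulting convex problem has exactly one minimizer among sub-solutions, and this minimizer is a genuine weak solution, global in time. Every maximizing sequence of the dual concave problem yields velocity fields that converge to it strongly. It agrees with the classical solution as long as the latter exists. It depends continuously on the initial condition at every point of a dense $G_\delta$ set, and everywhere if an arbitrarily small excess of energy is allowed.

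\subsection*{Keywords}
Euler equations, weak solutions, convex duality, exact relaxation, convex integration, selection principle

\section*{Introduction}
Let $D=\R^d/\mathbb{Z}^d$ with $d\ge 2$, and let $Q=[0,\infty)\times D$. We write $H$ for the space of divergence-free fields in $L^2(D;\R^d)$ with zero mean, and $\|\cdot\|$ for its norm. A field $V\in L^\infty(0,\infty;H)$ is a weak solution of the Euler equations with initial condition $P_0\in H$ if
\begin{equation}\label{weak}
\int_Q \big(V\cdot\partial_tA+(V\otimes V):\nabla A\big)+\int_D P_0\cdot A(0,\cdot)=0
\end{equation}
for every smooth divergence-free field $A$ with compact support in $Q$. If $(V,V\otimes V)$ is replaced by a pair $(Z,M)$ with $M\ge Z\otimes Z$, one obtains a sub-solution. Sub-solutions form a convex set, and the Reynolds stress $M-Z\otimes Z$ measures how far they are from being solutions.

Brenier \cite{Br} minimizes the kinetic energy on a time interval $[0,T]$ under the constraint (\ref{weak}), and passes to the dual problem
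\begin{equation}\label{brenier}
\sup_{(E,B)}\;-K_0[E,B]-\int P_0\cdot E,\qquad
K_0[E,B]=\frac12\int E\cdot(\Id+2B)^{-1}E .
\end{equation}
Here $E=\partial_tA+\nabla\varphi$ and $B$ is the symmetric part of $\nabla A$. He proves that this concave problem is always solvable, and that a smooth solution is recovered as $V=-(\Id+2B)^{-1}E$ when $T$ is small. In general its value is the least energy of a sub-solution. Since smooth solutions can break down \cite{ABC}, the question left by this approach is the following.

\smallskip
\emph{Is there one concave maximization problem that solves the Euler equations themselves, for all initial conditions and all times?}
\smallskip

Time weights adapted to a given smooth solution extend the consistency of the dual method to longer intervals, see Vorotnikov \cite{Vo1,Vo2}. Acharya, Stroffolini and Zarnescu \cite{ASZ} recover any weak solution, but they insert that solution in the functional as a ``base state''. Convex or successive minimization is also used to select one generalized solution of the incompressible or compressible equations \cite{BFH,La,FJL,FL,ELS}, with no guarantee that its Reynolds stress vanishes. In the compressible case the stress does vanish for solutions satisfying Dafermos' criterion \cite{FJL}, but these are not known to exist in general. On the side of convex integration \cite{DS1,DS2}, weak solutions exist for all $P_0\in H$ \cite{Wi1}. They can be required to satisfy the energy inequality for a dense set of $P_0$ \cite{SW} and, by a recent theorem of Demmel and Wiedemann \cite{DW}, for all $P_0$. These solutions come from a category argument or from an iteration with many free choices, which provide neither a characterization nor continuous dependence on $P_0$.

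One might expect a negative answer. A convex functional favours averages, while the average of two different weak solutions always carries a non-zero Reynolds stress. We prove that the answer is nevertheless positive. After some preliminaries in section \ref{sub}, we write down in section \ref{problem} a convex functional $\Psi$, depending only on the dimension. For an arbitrary $\varepsilon>0$ we minimize
$$
J(Z,M)=\frac12\int_Q e^{-t}\tr M+\varepsilon\Psi(Z,M)
$$
over all sub-solutions whose energy is non-increasing and bounded by that of $P_0$. The dual problem is (\ref{brenier}), with $K_0$ replaced by a Legendre transform $K$ of $J$. Apart from the energy bound, $P_0$ enters it only through the linear term.

The main result is Theorem \ref{main} in section \ref{recovery}: \emph{for every $P_0\in H$, the unique minimizer satisfies $M=Z\otimes Z$}. It is thus a global weak solution with the energy inequality, and it is the strong limit of the velocity fields attached to any maximizing sequence of the dual problem. In section \ref{stability} we deduce that this solution depends continuously on $P_0$ at a dense $G_\delta$ set of points, and at all points if the energy bound is raised by any positive amount. For $d=2$, generic well-posedness was proved by Galeati \cite{Ga}, using the global existence of smooth solutions. Our statement concerns only the selected solution, but it holds in every dimension. Finally, section \ref{linear} shows that, when $P_0$ is fixed, $\varepsilon\Psi$ can be replaced by a generic linear functional.

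The construction of $\Psi$ rests on the identity
\begin{equation}\label{hinge}
-\min(c,g)=-g+(g-c)_+ .
\end{equation}
We take for $c$ the local amplitude of a plane wave in $Z$, which is linear. We take for $g$ a concave tent function of the local averages of $(Z,M)$, positive only where the Reynolds stress leaves room for that wave. The last term in (\ref{hinge}) then asks that stress be converted into oscillations of $Z$. This term is not convex, but the left-hand side is. The compensating term $-g$ does no harm, by Jensen's inequality, because our competitors are built by averaging.

Several tools are borrowed. Localized plane waves go back to \cite{DS1,DS2}, and we use the potential of \cite[Lemma 4]{DW}. Smoothing of sub-solutions appears in \cite{SW}. Paying for it by mixing with a restarted sub-solution is the idea of \cite[Lemma 3]{DW}, and restarts are also used in \cite{FJL}. We do not use the existence theorem of \cite{DW}, and we perform no iteration.

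The functional $\Psi$ is a mathematical device. We attach no physical meaning to it, and its scales are too widely separated for practical computation. We make no claim about the local energy inequality.

\section{Sub-solutions with non-increasing energy}\label{sub}
Throughout, $\omega(t)=e^{-t}$, and $L^2_\omega$ is the space of vector fields on $Q$ that are square-integrable for $\omega\,dxdt$. The symbol $\int_{t>T}$ denotes integration over $(T,\infty)\times D$.

\begin{Definition}
Let $\cP$ be the set of pairs $X=(Z,M)$ such that $Z\in L^\infty(0,\infty;L^2(D;\R^d))$, $M=(M_t)_{t>0}$ is a weakly-* measurable family of symmetric matrix-valued measures on $D$, $M_t\ge Z(t)\otimes Z(t)\,dx$ for a.e.\ $t$, and the \emph{mass}
$$
m_X(t)=\tr M_t(D)
$$
is essentially bounded. We call $X\in\cP$ a \emph{sub-solution} with initial condition $P_0\in H$ if $\dv Z=0$ and (\ref{weak}) holds with $(Z,M)$ in place of $(V,V\otimes V)$.

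We denote by $\cP(\bar m)$ the set of $X\in\cP$ whose mass is a.e.\ equal to a non-increasing function bounded by $\bar m$. We denote by $\cS(P_0,\bar m)$ the set of sub-solutions in $\cP(\bar m)$ with initial condition $P_0$.
\end{Definition}

The mass is twice the energy. When it is non-increasing we take its right-continuous representative. For a sub-solution we take the representative of $Z$ that is weakly continuous with values in $H$. The equation then says that $Z(0)=P_0$ and that
\begin{equation}\label{increment}
Z(t')-Z(t)+\dv\int_t^{t'}M_\tau\,d\tau\quad\text{is a gradient, for all }0\le t\le t'.
\end{equation}
Hence a sub-solution can be continued after any time $t_1$ by any sub-solution starting from $Z(t_1)$. It also remains a sub-solution when $q\Id$ is added to $M$, where $q=q(t)\ge0$ is bounded. This raises the mass by $dq$.

The set $\cP(\bar m)$ is convex. It is compact and metrizable for the weak-* topology, because $M$ is controlled by its trace and the inequality $M\ge Z\otimes Z$ passes to weak-* limits. The subset $\cS(P_0,\bar m)$ is closed and convex.

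\begin{Proposition}\label{basic}
(i) Every $P_0\in H$ is the initial condition of a sub-solution with constant mass $\|P_0\|^2$.

(ii) If $(Z_k,M_k)\in\cP$ have uniformly bounded masses and converge weakly-* to $(V,V\otimes V)$, then $Z_k\to V$ strongly in $L^2_\omega$.

(iii) Let $X_0=(Z_0,M_0)$ and $X_1=(Z_1,M_1)$ be sub-solutions. Assume that $Z_1-Z_0+\dv S$ is a gradient at each time, where $(S_t)$ is a measurable, locally bounded family of symmetric matrix-valued measures. Let $\chi(t)$ be Lipschitz and non-decreasing, with $\chi(0)=0$ and $\chi=1$ for large $t$. Then
$$
(1-\chi)X_0+\chi X_1+\big(0,\chi'(S+|S|\Id)\big)
$$
is a sub-solution with the initial condition of $X_0$. Its mass is at most $(1-\chi)m_{X_0}+\chi m_{X_1}+2d\,\chi'|S_t|(D)$.
\end{Proposition}

\subsection*{Proof of Proposition \ref{basic}}
For (i), let $V_k$ be the Fourier--Galerkin approximations of the Euler equations. Their $L^2$ norms are constant in time and tend to $\|P_0\|$. Any weak-* limit point of $(V_k,V_k\otimes V_k)$ has the required properties. For (ii), it suffices to note that
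$$
\int_Q\omega|Z_k|^2\le\int_Q\omega\tr M_k\longrightarrow\int_Q\omega|V|^2 .
$$
In (iii), the term $\chi'S$ cancels the error $\chi'(Z_1-Z_0)$ up to a gradient, and the divergence of $|S|\Id$ is a gradient. The matrix inequality holds by convexity, since $S+|S|\Id\ge0$. \qed

\medskip
We now introduce local averages. Let $d_*=d+d(d+1)/2$. We identify a pair $\nu=(z,\mu)$, made of a vector and a symmetric matrix, with the point of $\R^{d_*}$ whose coordinates are $z_i$ and $\mu_{ij}$, $i\le j$. We write $|\nu|$ and $|\nu|_\infty$ for the Euclidean and maximum norms, and we set
$$
r(\nu)=\mu-z\otimes z,\qquad \cC=\{\nu:\ r(\nu)\ge0\}.
$$
The set $\cC$ is convex, and $|\nu|_\infty\le1+\tr\mu$ on $\cC$. Fix a smooth $\rho\ge0$ with integral one, supported in $(0,1)\times\{y\in\R^d:|y|<1\}$. For $0<s<1$ let
$$
F^s(t,x)=\int F(t+s\tau,x+sy)\,\rho(\tau,y)\,d\tau dy .
$$
These averages commute with each other, and $F^s(t,\cdot)$ involves only times in $(t,t+s)$. If $X\in\cP$, then $X^s$ is smooth and, by Jensen's inequality, takes its values in $\cC$. Moreover
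\begin{equation}\label{smoothbound}
|X^s|+s|\nabla_{t,x}X^s|\le Cs^{-d},
\end{equation}
where $C$ depends only on $d$ and on a bound for $m_X$. If $X$ is a sub-solution, so is $X^s$, with its own initial condition. If $m_X$ is non-increasing, then $m_{X^s}\le m_X$.

We shall use the weak norm
$$
\|F\|_*=\sup\Big\{\int_Q\omega\,\Phi\cdot F\ :\ \Phi\in C^1,\ |\Phi|+|\nabla_{t,x}\Phi|\le1\Big\}.
$$
For such a $\Phi$ and every $T\ge0$, a change of variables gives
\begin{equation}\label{shift}
\Big|\int_{t>T}\omega\,\Phi\cdot(F^s-F)\Big|\le Cs\,\operatorname*{ess\,sup}_t|F_t|(D).
\end{equation}

\section{A concave maximization problem}\label{problem}
The functional $\Psi$ is a sum of terms $\Psi_n$, $n\ge1$, living at well separated scales. Let $u_i=2^{-i!}$. Since $u_{i+1}=u_i^{i+1}$,
\begin{equation}\label{separation}
\text{for every $C$, we have $u_{i+1}\le u_i^C$ for all large $i$.}
\end{equation}
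The parameters of $\Psi_n$ are
$$
b=u_{7n},\quad \theta=u_{7n+2},\quad a=u_{7n+3},\quad \ell=u_{7n+5},\quad \Lambda=1/u_{7n+6}.
$$
The scales $u_{7n+1}$ and $u_{7n+4}$ are kept for the proof. We omit the index $n$ when possible. Constants $C$, which may appear as exponents, never depend on $n$.

\smallskip
\emph{A barrier.} With $\lambda_{\min}$ denoting the least eigenvalue, let
$$
\Pi(\nu)=\big(\tr\mu-\theta^{-1}\big)_++\big(1+\tr\mu-\theta^{-1}\lambda_{\min}(r(\nu))\big)_+ .
$$
This function is convex, because $\lambda_{\min}(r(\nu))=\min_{|\zeta|=1}\big(\zeta\cdot\mu\zeta-(\zeta\cdot z)^2\big)$ is concave. On $\cC$ we have $0\le\Pi\le2(1+\tr\mu)$.

\smallskip
\emph{A list of waves.} Let $\nu_j=(z_j,\mu_j)$, $j=1,\dots,N$, be the points of the lattice $\theta^3\mathbb{Z}^{d_*}$ such that
\begin{equation}\label{list}
\tr\mu_j\le3/\theta,\qquad r(\nu_j)\ge(\theta/4)\Id .
\end{equation}
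Then $N\le\theta^{-C}$. Let $\alpha_j^2$, with $\alpha_j>0$, be the largest eigenvalue of $r(\nu_j)$. Both $\alpha_j$ and $|z_j|$ are at most $(3/\theta)^{1/2}$. Choose a corresponding unit eigenvector $\xi_j$, a unit vector $\eta_j$ orthogonal to $\xi_j$, and $k_j\in\mathbb{Z}^d$ with $|k_j-j\Lambda\eta_j|_\infty\le1$. Define
$$
\phi_j(t,x)=2\pi k_j\cdot(x-tz_j),\qquad c_j[X]=\big(Z\cdot\xi_j\cos\phi_j\big)^\ell,
$$
$$
g_j(\nu)=\kappa\,\alpha_j\big(1-\theta^{-3}|\nu-\nu_j|_\infty\big),\qquad\kappa=2^{-d_*-2}.
$$
The maps $X\mapsto c_j[X]$ are linear. The functions $g_j$ are concave, and at most $2^{d_*}$ of them are positive at any point.

\smallskip
\emph{The functional.} For $X\in\cP$ we set
\begin{equation}\label{psi}
\psi_n[X]=b\,\Pi(X^\ell)+a\sqrt{1+|X^\ell|^2}-a\sum_{j=1}^N\min\big(c_j[X],\,g_j(X^\ell)\big),
\end{equation}
$$
\Psi_n(X)=\int_Q\omega\,\psi_n[X],\qquad\Psi=\sum_{n\ge1}\Psi_n .
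$$
Each $\Psi_n$ is convex. By (\ref{hinge}) we may also write
\begin{equation}\label{split}
\psi_n[X]=f(X^\ell)+a\,\Theta[X],\qquad\Theta[X]=\sum_j\big(g_j(X^\ell)-c_j[X]\big)_+,
\end{equation}
where $f(\nu)=b\Pi(\nu)+a\sqrt{1+|\nu|^2}-a\sum_jg_j(\nu)$ is convex.

Since $|c_j[X]|\le1+\tr M^\ell$, we have
\begin{equation}\label{lower}
\big|f(X^\ell)-b\,\Pi(X^\ell)\big|+a\,\Theta[X]\le a\theta^{-C}(1+\tr M^\ell).
\end{equation}
Let $X,X'\in\cP$ have masses bounded by $L$. From (\ref{lower}) and (\ref{separation}) we get, with $C=C(d,L)$,
\begin{equation}\label{size}
\sup_t\int_D\big(|f(X^\ell)|+|\psi_n[X]|\big)\,dx\le Cb_n .
\end{equation}
We also have
\begin{equation}\label{lip}
|\Psi_n(X)-\Psi_n(X')|\le\Lambda_n^C\,\|X-X'\|_* .
\end{equation}
Indeed, by (\ref{smoothbound}), the right-hand side of (\ref{psi}) is an $\ell^{-C}$-Lipschitz function of $X^\ell$ and the $c_j$ on the relevant range. If $|h|\le1$, then $\int_Q\omega\,hF^\ell=\int_Q\omega\,\tilde hF$, where $\tilde h$ is a mollification of $h$ satisfying $|\tilde h|+|\nabla_{t,x}\tilde h|\le C/\ell$. As $|\nabla_{t,x}\phi_j|\le\Lambda^C$, the integrals of $\omega|X^\ell-X'^\ell|$ and $\omega|c_j[X]-c_j[X']|$ are therefore at most $\Lambda^C\|X-X'\|_*$. This proves (\ref{lip}).

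By (\ref{size}), the series defining $\Psi$ converges uniformly on sets of bounded mass. Each $\Psi_n$ is weakly-* continuous on $\cP(\bar m)$, by dominated convergence, and hence so is $\Psi$. Finally, $\Psi$ is strictly convex. Indeed, if it is affine on the segment $[X,X']$, the square root in (\ref{psi}) forces $X^{\ell_n}=X'^{\ell_n}$ for all $n$, so that $X=X'$.

From now on we fix $\varepsilon>0$ and set
$$
I(X)=\frac12\int_Q\omega\tr M,\qquad J=I+\varepsilon\Psi .
$$
Let $\mathcal{EB}$ be the space of pairs $E=\partial_tA+\nabla\varphi$, $B=\frac12(\nabla A+\nabla A^T)$, where $A$ and $\varphi$ are smooth with compact support in $Q$ and $\dv A=0$. As in \cite{Br}, $X\in\cP$ is a sub-solution with initial condition $P_0$ exactly when
\begin{equation}\label{EB}
\int_Q\big((Z-P_0)\cdot E+M:B\big)=0\quad\text{for all }(E,B)\in\mathcal{EB}.
\end{equation}
We define the convex function
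\begin{equation}\label{K}
K[E,B]=\max_{X\in\cP(\bar m)}\;-J(X)-\int_Q(Z\cdot E+M:B),
\end{equation}
and denote by $X[E,B]=(Z[E,B],M[E,B])$ the unique point where the maximum is reached. No differential equation is imposed in (\ref{K}). With $\varepsilon=0$, with the weight $1$ on $[0,T]$ and without the conditions on the mass, $K$ would be $K_0$ and $Z[E,B]$ would be Brenier's velocity $-(\Id+2B)^{-1}E$.

\begin{Theorem}\label{duality}
Let $P_0\in H$ and $\bar m\ge\|P_0\|^2$. Then $J$ has a unique minimizer $X$ in $\cS(P_0,\bar m)$, and
\begin{equation}\label{dual}
J(X)=\sup_{(E,B)\in\mathcal{EB}}\;-K[E,B]-\int_QP_0\cdot E .
\end{equation}
For every maximizing sequence $(E_k,B_k)$ of this concave problem, $X[E_k,B_k]$ converges weakly-* to $X$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{duality}}
The set $\cS(P_0,\bar m)$ is compact, convex and, by Proposition \ref{basic}(i), non-empty. As $J$ is continuous and strictly convex, $X$ exists and is unique. Consider on $\cP(\bar m)\times\mathcal{EB}$ the Lagrangian obtained by adding to $J$ the left-hand side of (\ref{EB}). It is continuous and convex in the first variable, which ranges over a compact convex set, and affine in the second. The minimax theorem \cite{Si} gives (\ref{dual}).

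Let $L_k$ be the Lagrangian at $(E_k,B_k)$, and let $X_k=X[E_k,B_k]$ be its minimizer. Then $L_k(X)=J(X)$ and $L_k(X_k)\to J(X)$. Since $L_k-J$ is affine,
\begin{align*}
0\le J(X)+J(X_k)-2J\Big(\frac{X+X_k}2\Big)
&=L_k(X)+L_k(X_k)-2L_k\Big(\frac{X+X_k}2\Big)\\
&\le L_k(X)-L_k(X_k)\longrightarrow0 .
\end{align*}
By continuity and strict convexity, $X$ is the only limit point of $(X_k)$. \qed

\section{Recovery of weak solutions for all initial conditions and all times}\label{recovery}
We now show that the relaxation is exact.

\begin{Theorem}\label{main}
Let $\varepsilon>0$, $P_0\in H$ and $\bar m\ge\|P_0\|^2$. The minimizer of $J$ in $\cS(P_0,\bar m)$ has the form $(V,V\otimes V)$. Thus $V$ is a global weak solution of the Euler equations with initial condition $P_0$. For every maximizing sequence $(E_k,B_k)$ of (\ref{dual}),
$$
Z[E_k,B_k]\longrightarrow V\quad\text{strongly in }L^2_\omega .
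$$
If $\bar m=\|P_0\|^2$, then $\|V(t')\|\le\|V(t)\|$ for all $t'\ge t$, for $t=0$ and for almost every $t>0$. In that case $V$ coincides on $[0,T]$ with any $C^1$ solution on $[0,T]\times D$ starting from $P_0$, however large $T$ is.
\end{Theorem}

\subsection*{Proof of Theorem \ref{main}}
Let $X=(Z,M)$ be the minimizer, $m=m_X$ and $R=M-Z\otimes Z$. Suppose that at some time $t_1>0$
\begin{equation}\label{defect}
\sigma:=m(t_1)-\|Z(t_1)\|^2>0 .
\end{equation}
We shall prove that $R_t=0$ for a.e.\ $t>t_1$. This implies $R=0$. Otherwise (\ref{defect}) would hold on a set of times of positive measure, and we could choose $t_1$ in that set so that a part of positive measure lies to its right.

In what follows, constants may depend on $d$, $\varepsilon$, $X$ and $t_1$, but not on $n$. We take $n$ large and use (\ref{separation}) freely. The letter $s$ stands for $u_{7n+1}$ or $u_{7n+4}$, and
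$$
t_2=t_1+\sqrt s,\qquad t_3=t_1+2\sqrt s .
$$

\subsubsection*{Step 1: a comparison inequality}
Let $X'$ be a sub-solution with initial condition $P_0$ such that, for some constant $0\le\delta\le C\sqrt s$,
\begin{equation}\label{competitor}
X'=X\ \text{ for }t<t_1,\qquad m_{X'}=m+\delta\ \text{ for }t>t_1,\qquad\|X'-X\|_*\le C\sqrt s .
\end{equation}
We claim that
\begin{equation}\label{compare}
\int_{t>t_3}\omega\,\psi_n[X]\le\int_{t>t_3}\omega\,\psi_n[X']+s^{1/3}.
\end{equation}

By Proposition \ref{basic}(i), there is a sub-solution $X_*$ that equals $X$ before $t_1$ and has mass $m(t_1)-\sigma$ after $t_1$. Let $\vartheta=\delta/(\delta+\sigma)$. The sub-solution $(1-\vartheta)X'+\vartheta X_*$ has mass $m(t)$ for $t<t_1$, and mass $(1-\vartheta)m(t)+\vartheta m(t_1)$ for $t>t_1$. It therefore belongs to $\cS(P_0,\bar m)$. Minimality and convexity give $J(X)\le(1-\vartheta)J(X')+\vartheta J(X_*)$, that is,
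$$
J(X)-J(X')\le\frac\delta\sigma\big(J(X_*)-J(X)\big)\le C\sqrt s .
$$
We have $|I(X)-I(X')|\le C\|X-X'\|_*$. We bound the terms of $\Psi$ with index less than $n$ by (\ref{lip}), and those with index greater than $n$ by (\ref{size}). This gives
$$
\Psi_n(X)-\Psi_n(X')\le\Lambda_{n-1}^C\sqrt s+Cb_{n+1}\le\tfrac12s^{1/3}.
$$
The integrands $\psi_n[X]$ and $\psi_n[X']$ agree for $t<t_1-\ell$. By (\ref{size}), the strip $t_1-\ell<t<t_3$ contributes at most $C\sqrt s$. This proves (\ref{compare}).

\subsubsection*{Step 2: a smoothed competitor}
We construct a sub-solution $Y$ that satisfies (\ref{competitor}) and, for $t>t_2$,
\begin{equation}\label{Y}
Y=X^s+(0,q(t)\Id),\qquad\text{with}\quad\sqrt s\le q\le C,\quad\int_{t>t_2}\omega\,q\le C\sqrt s .
\end{equation}

Split $Z(t+s\tau,x+sy)-Z(t,x)$ into a time increment and a space increment. The first is given by (\ref{increment}). Since $\dv Z=0$, the second is
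$$
Z(t,x+sy)-Z(t,x)=\dv\int_0^s(Z\otimes y+y\otimes Z)(t,x+s'y)\,ds' .
$$
Averaging against $\rho$, we find a symmetric $S$ with $|S_t|(D)\le Cs$ such that $Z^s-Z+\dv S$ is a gradient. Apply Proposition \ref{basic}(iii) to $X$ and $X^s$, with $\chi$ rising linearly from $0$ to $1$ on $[t_1,t_2]$. The resulting sub-solution equals $X$ before $t_1$ and $X^s$ after $t_2$, and its mass is at most $m+C_1\sqrt s$ for some constant $C_1$.

Let $\delta=(C_1+d)\sqrt s$. For $t>t_1$ we add $q(t)\Id$ to the matrix part, with $q$ chosen so that the mass becomes $m+\delta$. This defines $Y$, and $\sqrt s\le q\le C$. For $t>t_2$ we have $dq=m-m_{X^s}+\delta$. The bound on the integral of $q$ and the bound on $\|Y-X\|_*$ now follow from (\ref{shift}) and from $t_2-t_1=\sqrt s$.

\subsubsection*{Step 3: the barrier is small}
Take $s=u_{7n+1}$. For $t>t_2$, by (\ref{Y}) and (\ref{smoothbound}), the point $\nu=Y^\ell(t,x)$ satisfies $\tr\mu\le Cs^{-d}$ and $r(\nu)\ge\sqrt s\,\Id$. Since $\theta$ is smaller than any fixed power of $s$, we get $\Pi(Y^\ell)=0$ there. Using (\ref{compare}) with $X'=Y$, and (\ref{lower}), we obtain
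$$
b\int_{t>t_3}\omega\,\Pi(X^\ell)\le a\theta^{-C}+s^{1/3}.
$$
The right-hand side is $o(b)$. Hence, for every fixed $T>t_1$,
\begin{equation}\label{barrier}
\int_{t>T}\omega\,\Pi(X^\ell)\longrightarrow0\qquad(n\to\infty).
\end{equation}

\subsubsection*{Step 4: the minimizer contains the listed waves}
Now take $s=u_{7n+4}$, and let $Y$ be the corresponding sub-solution of Step 2. Each of the numbers $\theta,a,s,\ell,\Lambda^{-1}$ is smaller than any fixed power of the preceding one. We shall show that
\begin{equation}\label{hingesmall}
\int_{t>t_3}\omega\,\Theta[X]\le\theta .
\end{equation}

Let $\tilde\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le t_2$ and to $1$ for $t\ge t_3$, with first two derivatives bounded by $C/s$. Set
$$
\gamma_j=2\tilde\chi\,g_j(X^s)_+,\qquad\beta_j=2\tilde\chi\,\big(g_j(X^s)_+\big)^\ell .
$$
The function $g_j(X^s)_+$ is bounded by $\kappa\alpha_j$ and is $s^{-C}$-Lipschitz in $(t,x)$. So $|\beta_j-\gamma_j|\le s^{-C}\ell$, and the derivatives of $\beta_j$ of order at most two are bounded by $\ell^{-C}$. With $\mathcal D_j=\partial_t+z_j\cdot\nabla$, define
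$$
h_j=-\frac{\beta_j\cos\phi_j}{(2\pi j\Lambda)^2},\qquad
G_j=\xi_j\,(\eta_j\cdot\nabla h_j)-\eta_j\,(\xi_j\cdot\nabla h_j),\qquad
w_j=(\eta_j\cdot\nabla)G_j,
$$
$$
W_j=z_j\otimes w_j+w_j\otimes z_j-\eta_j\otimes\mathcal D_jG_j-\mathcal D_jG_j\otimes\eta_j .
$$
The fields $G_j$ and $w_j$ are divergence-free, and
$$
\dv W_j=(z_j\cdot\nabla)w_j-\mathcal D_jw_j=-\partial_tw_j .
$$
Both $w_j$ and $W_j$ have zero spatial mean and vanish for $t\le t_2$. Since $\mathcal D_j\phi_j=0$, $\eta_j\cdot k_j=j\Lambda+O(1)$ and $\xi_j\cdot k_j=O(1)$, we have uniformly on $Q$
\begin{equation}\label{wave}
|G_j|+|\mathcal D_jG_j|+|w_j-\beta_j\xi_j\cos\phi_j|\le\ell^{-C}\Lambda^{-1}.
\end{equation}
Let $X'=(Z',M')=Y+\sum_j(w_j,W_j)$. It satisfies the linear equations and has the same mass as $Y$.

\smallskip
\emph{The pair $X'$ belongs to $\cP$.} Fix a point with $t>t_2$. Write $r=r(X^s)$ and $w=\sum_j\gamma_j\xi_j\cos\phi_j$. By (\ref{Y}) and (\ref{wave}),
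\begin{equation}\label{newstress}
M'-Z'\otimes Z'=(r+\Sigma-w\otimes w)+q\Id+O(s^{-C}\ell),
\end{equation}
where
$$
\Sigma=\sum_j\gamma_j\cos\phi_j\,\big((z_j-Z^s)\otimes\xi_j+\xi_j\otimes(z_j-Z^s)\big).
$$
The error in (\ref{newstress}) is absorbed by $q\ge\sqrt s$, so it suffices to show that $r+\Sigma-w\otimes w\ge0$. This is clear if all the $\gamma_j$ vanish. Otherwise, call $j$ active if $\gamma_j>0$. There are at most $2^{d_*}$ active indices. For each of them $|X^s-\nu_j|_\infty<\theta^3$, and hence $|r-r(\nu_j)|\le C\theta^{5/2}$. By (\ref{list}),
$$
r\ge\tfrac12r(\nu_j)\ge(\theta/8)\Id .
$$
As $\gamma_j\le2\kappa\alpha_j$, we have $|\Sigma|\le C\theta^{5/2}$, and so $\Sigma\ge-r/2$. The Cauchy--Schwarz inequality and $\alpha_j^2\,\xi_j\otimes\xi_j\le r(\nu_j)$ give
$$
w\otimes w\le2^{d_*}\sum_j\gamma_j^2\,\xi_j\otimes\xi_j
\le2^{d_*+2}\kappa^2\sum_{j\text{ active}}r(\nu_j)\le2^{2d_*+3}\kappa^2\,r=r/2 .
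$$
Thus $X'$ is a sub-solution.

Integrating by parts the derivative in $w_j=(\eta_j\cdot\nabla)G_j$ and using (\ref{wave}), we get
\begin{equation}\label{invisible}
\|X'-Y\|_*+\sup_Q|X'^\ell-Y^\ell|\le\ell^{-C}\Lambda^{-1}\le\ell .
\end{equation}
In particular $X'$ satisfies (\ref{competitor}).

\smallskip
\emph{The value of $\psi_n[X']$ for $t>t_3$.} By (\ref{wave}),
$$
c_j[X']=\big(Z^s\cdot\xi_j\cos\phi_j\big)^\ell+\sum_i(\xi_i\cdot\xi_j)\big(\beta_i\cos\phi_i\cos\phi_j\big)^\ell+O(\ell^{-C}\Lambda^{-1}).
$$
The vectors $k_j$, $2k_j$ and $k_i\pm k_j$ with $i\ne j$ have length at least $\Lambda/2$. After expanding the products of cosines, one integration by parts in space bounds each oscillating term by $\ell^{-C}\Lambda^{-1}$. The only other term is $\frac12\beta_j^\ell$. Therefore
$$
c_j[X']=g_j(X^s)_++O(s^{-C}\ell).
$$
On the other hand, (\ref{Y}) and (\ref{invisible}) give
$$
X'^\ell=(X^\ell)^s+(0,q^\ell\Id)+O(\ell),\qquad(X^\ell)^s=(X^s)^\ell=X^s+O(s^{-C}\ell).
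$$
Each $g_j$ is $\theta^{-C}$-Lipschitz, so that
$$
\Theta[X']\le\theta^{-C}q^\ell+s^{-C}\ell .
$$
The function $f$ is $\theta^{-C}$-Lipschitz in $\mu$, uniformly in $z$. It is $s^{-C}$-Lipschitz in $z$ on the range allowed by (\ref{smoothbound}). Since it is convex, Jensen's inequality yields
$$
f(X'^\ell)\le\big(f(X^\ell)\big)^s+\theta^{-C}q^\ell+s^{-C}\ell .
$$
We integrate the last two inequalities. We use (\ref{Y}) for $q^\ell$, and (\ref{shift}) together with (\ref{size}) for $f(X^\ell)$. This gives
$$
\int_{t>t_3}\omega\,\psi_n[X']\le\int_{t>t_3}\omega f(X^\ell)+\theta^{-C}\sqrt s .
$$
By (\ref{compare}) and (\ref{split}) we conclude that
$$
a\int_{t>t_3}\omega\,\Theta[X]\le s^{1/3}+\theta^{-C}\sqrt s\le a\theta,
$$
which is (\ref{hingesmall}).

\subsubsection*{Step 5: the Reynolds stress vanishes}
Let $v_\ell=(|Z|^2)^\ell-|Z^\ell|^2\ge0$ be the local variance of $Z$. Since $Z$ is a fixed element of $L^2_\omega$,
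\begin{equation}\label{variance}
\int_Q\omega\,v_\ell\longrightarrow0\qquad(n\to\infty).
\end{equation}
We claim that at every point of $Q$
\begin{equation}\label{pointwise}
(\tr R)^\ell\le\tr r(X^\ell)\le2\,\Pi(X^\ell)+C\big(v_\ell+\theta^{-1/2}\Theta[X]+\theta\big).
\end{equation}
The first inequality holds because $\tr r(X^\ell)=(\tr R)^\ell+v_\ell$. For the second, let $\nu=(z,\mu)=X^\ell(t,x)$. If $\tr\mu>2/\theta$ or $\lambda_{\min}(r(\nu))<\theta/2$, then $\tr r(\nu)\le\tr\mu\le2\Pi(\nu)$.

In the remaining case, a lattice point nearest to $\nu$ satisfies (\ref{list}), so it is one of the $\nu_j$. We have $|\nu-\nu_j|_\infty\le\theta^3/2$. Hence $\tr r(\nu)\le d\alpha_j^2+\theta$ and
$$
\kappa\alpha_j/2\le g_j(\nu)\le|c_j[X]|+\Theta[X].
$$
Multiplying by $\alpha_j\le(3/\theta)^{1/2}$ and using Young's inequality, we get
$$
\alpha_j^2\le C\,c_j[X]^2+C\theta^{-1/2}\Theta[X].
$$
In the definition of $c_j[X](t,x)$, write $Z=(Z-z)+z$. This gives
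$$
|c_j[X]|\le\sqrt{v_\ell}+|z|\,|(\cos\phi_j)^\ell|\le\sqrt{v_\ell}+C\theta^{-1/2}(\ell\Lambda)^{-1}\le\sqrt{v_\ell}+\theta ,
$$
and (\ref{pointwise}) follows.

Fix $T>t_1$, integrate (\ref{pointwise}) against $\omega$ over $t>T$, and let $n\to\infty$. The right-hand side tends to zero by (\ref{barrier}), (\ref{hingesmall}) and (\ref{variance}). By (\ref{shift}), we obtain $\int_{t>T}\omega\tr R=0$. Thus $R_t=0$ for a.e.\ $t>t_1$ and, as explained above, $M=Z\otimes Z$.

So $V=Z$ is a weak solution. The strong convergence follows from Theorem \ref{duality} and Proposition \ref{basic}(ii). We have $\|V(t)\|^2=m(t)$ for a.e.\ $t$, and $\|V(t)\|^2\le m(t)\le\bar m$ for every $t$ by weak continuity. When $\bar m=\|P_0\|^2$, this gives the energy inequalities. The last assertion is then weak-strong uniqueness: a weak solution with $\|V(t)\|\le\|P_0\|$ coincides with any $C^1$ solution having the same initial condition \cite[Theorem 2.1]{Wi2}. \qed

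\begin{rem}\label{otherI}
The proof of $M=Z\otimes Z$ uses only that $I$ is linear, weakly-* continuous on $\cP(\bar m)$ and Lipschitz for $\|\cdot\|_*$. It therefore applies when $I$ is replaced by $I(X)-\int_Q\omega\,F\cdot Z$, for any smooth compactly supported field $F$, with the same $\Psi$.
\end{rem}

\begin{rem}
Theorem \ref{main} is false for $\varepsilon=0$. It is also false for small $\varepsilon$ if $\Psi$ is replaced by any weakly-* continuous convex functional that is invariant under space translations. Some symmetry breaking, provided here by the phases $\phi_j$, is thus necessary.

To see this, take $\bar m=1$ and $P_0=\operatorname{sign}(\sin2\pi x_2)\,e_1$. Following \cite{Sz}, for $t\le1/2$ replace each jump by a linear profile of width $t$. This gives a field $Z=\alpha(t,x_2)e_1$. Set
$$
M=Z\otimes Z+\tfrac14(1-\alpha^2)\,(e_1\mp e_2)\otimes(e_1\mp e_2),
$$
with the upper sign where $\alpha$ increases in $x_2$. This is a sub-solution with mass $1-2t/3$, which we continue by Proposition \ref{basic}(i). So the minimum of $I$ is less than $1/2$. For a translation invariant convex functional, averaging yields a minimizer that depends only on $(t,x_2)$. The only weak solution of this form is the stationary one, for which $I=1/2$. For small $\varepsilon$, that minimizer is therefore not of the form $(V,V\otimes V)$.
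\end{rem}

\section{Dependence on the initial condition}\label{stability}
Let $V[P_0,\bar m]$ be the weak solution given by Theorem \ref{main}. Weak solutions are not stable under weak limits in general. The selected ones are, as soon as the energy bound leaves some room.

\begin{Theorem}\label{continuity}
(i) Assume that $P_k\rightharpoonup P_0$ weakly in $H$, that $\bar m_k\to\bar m$, and that $\limsup_k\|P_k\|^2<\bar m$. Then $V[P_k,\bar m_k]\to V[P_0,\bar m]$ strongly in $L^2_\omega$. In particular, for every $\sigma>0$, the map $P_0\mapsto V[P_0,\|P_0\|^2+\sigma]$ is continuous from $H$ to $L^2_\omega$.

(ii) For every $P_0\in H$, $V[P_0,\|P_0\|^2+\sigma]\to V[P_0,\|P_0\|^2]$ strongly in $L^2_\omega$ as $\sigma\downarrow0$. The map $P_0\mapsto V[P_0,\|P_0\|^2]$, defined on all of $H$, is continuous at every point of a dense $G_\delta$ subset of $H$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{continuity}}
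Let $P_k\rightharpoonup P_0$ and $\bar m_k\to\bar m$, with $\bar m_k\ge\|P_k\|^2$. Let $X_k$ and $X=(Z,M)$ be the corresponding minimizers. All weak-* limit points of $(X_k)$ lie in $\cS(P_0,\bar m)$. Suppose we know that
\begin{equation}\label{limsup}
\limsup_kJ(X_k)\le J(X).
\end{equation}
Then, by continuity of $J$ and uniqueness, $X$ is the only limit point, and Proposition \ref{basic}(ii) gives strong convergence. It is thus enough to prove (\ref{limsup}).

In case (i), choose $\sigma>0$ such that $\|P_k\|^2\le\bar m-\sigma$ for large $k$. Let $Y_k=(\tilde Z_k,\tilde M_k)$ be a sub-solution with initial condition $P_k$ and constant mass $\|P_k\|^2$. The symmetric field $S_k=(\nabla+\nabla^T)\Delta^{-1}(P_k-P_0)$ satisfies $\dv S_k=P_k-P_0$, and tends to zero in $L^2(D)$ by Rellich's theorem. By (\ref{increment}),
$$
Z(t)-\tilde Z_k(t)+\dv\Big(S_k+\int_0^t(M-\tilde M_k)\,d\tau\Big)
$$
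is a gradient. The measure in brackets has total variation at most $\|S_k\|_{L^1}+Ct$.

Fix a small $\delta>0$. Let $\chi=0$ for $t\le\delta e^{-1/\delta}$, $\chi=1$ for $t\ge\delta$, and $\chi'=\delta/t$ in between. Apply Proposition \ref{basic}(iii) to $Y_k$ and $X$. We obtain a sub-solution $X'_k$ with initial condition $P_k$, equal to $X$ for $t>\delta$. For large $k$ its mass is at most $\bar m+C_2\delta$, where $C_2$ does not depend on $k$ or $\delta$. By adding a multiple of $\Id$, we make the mass equal to $\bar m+C_2\delta$ on $(0,\delta)$. It is then non-increasing.

The sub-solution $X_k''=(1-\sqrt\delta)X'_k+\sqrt\delta\,Y_k$ has non-increasing mass, bounded by $\bar m+C_2\delta-\sigma\sqrt\delta$. For small $\delta$ this bound is less than $\bar m$, so $X_k''\in\cS(P_k,\bar m_k)$ for large $k$. Moreover $\|X_k''-X\|_*\le C\sqrt\delta$. By (\ref{size}) and (\ref{lip}), $J$ is uniformly continuous for $\|\cdot\|_*$ on sets of bounded mass. Since $J(X_k)\le J(X''_k)$, we obtain (\ref{limsup}) by letting $k\to\infty$ and then $\delta\to0$.

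In case (ii), (\ref{limsup}) is immediate, because $\cS(P_0,\bar m)$ increases with $\bar m$. The map $P_0\mapsto V[P_0,\|P_0\|^2]$ is thus a pointwise limit of a sequence of continuous maps between separable Hilbert spaces. By Baire's theorem \cite[Theorem 24.14]{Ke}, its points of continuity form a dense $G_\delta$ set. \qed

\section{Linear corrections for a fixed initial condition}\label{linear}
The functional $\Psi$ serves all initial conditions at once. For a single one, a generic linear term is enough. Up to a constant,
$$
I_F(X):=I(X)-\int_Q\omega\,F\cdot Z\quad\text{equals}\quad\frac12\int_Q\omega\,\big(|Z-F|^2+\tr(M-Z\otimes Z)\big),
$$
so $F$ plays the role of the base state of \cite{ASZ}. The next result shows that, with our energy constraint, the base state need not be close to any solution. A related use of generic linear functionals, for ordinary differential inclusions, is due to Bressan \cite{Bre}.

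\begin{Theorem}\label{generic}
Let $P_0\in H$ and $\bar m\ge\|P_0\|^2$. For all $F$ in a dense $G_\delta$ subset of $L^2_\omega$, the functional $I_F$ has a unique minimizer in $\cS(P_0,\bar m)$, and this minimizer has the form $(V,V\otimes V)$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{generic}}
The function $h(F)=-\min_{\cS(P_0,\bar m)}I_F$ is convex and Lipschitz on the Hilbert space $L^2_\omega$. By Asplund's theorem \cite{Ph}, it is Fr\'echet differentiable on a dense $G_\delta$ set. Let $F$ be in this set, let $V=h'(F)$, and let $(Z_k,M_k)$ be any minimizing sequence for $I_F$. For all $G\in L^2_\omega$,
$$
\int_Q\omega\,G\cdot(Z_k-V)\le h(F+G)-h(F)-\int_Q\omega\,G\cdot V+o(1)\qquad(k\to\infty),
$$
where the $o(1)$ does not depend on $G$. Take the supremum over all $G$ of norm $\delta$, divide by $\delta$, and let $k\to\infty$ and then $\delta\to0$. This shows that $Z_k\to V$ strongly.

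Now choose smooth compactly supported $F_k\to F$. By Remark \ref{otherI}, the minimizers of $I_{F_k}+\Psi/k$ have the form $(V_k,V_k\otimes V_k)$. They form a minimizing sequence for $I_F$. Hence $V_k\to V$ strongly, and $(V,V\otimes V)$ is a minimizer of $I_F$ in $\cS(P_0,\bar m)$. Any minimizer $(Z,M)$ is a constant minimizing sequence, so $Z=V$. It then satisfies $\int_Q\omega\tr M=\int_Q\omega|V|^2$, which forces $M=V\otimes V$. \qed

\end{document}
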